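# The post-Newtonian N-body problem in scalar-tensor theories with a general potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first post-Newtonian metric and Lagrangian of N moving bodies in scalar-tensor theories with any number of scalar fields, a general coupling function and a general potential. No expansion in the scalar masses is made. The main obstacle is the integral of three Yukawa potentials with different centers. We prove that, for arbitrary masses, it reduces to at most four values of a single one-dimensional integral of an elementary function. The PPN parameter β then becomes an explicit function of the triangle formed by three bodies, and the known β(r) of a static source is recovered as a special case. For massive Brans-Dicke theory with ω₀ ≥ −1 we show that 0 < β − 1 < 0.42/(2ω₀+3) for every triangle and every scalar mass. We apply the results to a clock orbiting the Earth in the field of the Sun.

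## I. INTRODUCTION

General relativity (GR) has passed every test in the solar system so far. These tests are usually interpreted in the parametrized post-Newtonian (PPN) formalism [1], where γ measures the curvature of space and β measures the failure of gravitational fields to superpose linearly. Scalar-tensor theories are the standard alternatives in which both parameters differ from unity. For massless scalar fields, the first post-Newtonian (1PN) dynamics of N bodies was given by Damour and Esposito-Farèse [2].

A potential gives the fields a finite range, and the PPN parameters then depend on distance [3]. For a static point mass, γ(r) and β(r) were calculated in the Jordan frame by Hohmann *et al.* [4] and in the Einstein frame by Schärer *et al.* [5]. The latter also included the size of the source in γ and discussed tests with clocks in Earth orbit. Later work obtained γ for several fields [6], both parameters for a homogeneous sphere [7], and both parameters in the Palatini formulation [8]. Each of these calculations concerns one source at rest.

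Real experiments involve several moving bodies. The 1PN two-body problem with a massive scalar was treated by effective field theory in [9,10], and by an expansion in the mass in [11]. For N bodies, the existing treatments leave out the nonlinear interactions that the potential produces in the space between the bodies. In Alsing *et al.* [12] the three-body terms are products of pair potentials. Alves *et al.* [13] assume that the scalar field is itself of post-Newtonian size. Tedesco [14] uses linearized field equations in the regime γ ≈ 1.

The missing interactions require the integral of three Yukawa potentials centered on three different points. This integral also occurs in scalar field theory, where it has been written as a multiple parameter integral [15]. With one Coulomb factor it belongs to the three-center integrals of quantum chemistry [16]. Its massless analogue is Fock's logarithm of the perimeter of the triangle [17].

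Here we evaluate the integral for arbitrary masses and positions, in a form that to our knowledge is new. This allows us to extend the result of [5] from one static source and one field to N moving bodies and any number of fields, with all 1PN terms included.

Section II contains the field equations, the three-center integral, and the resulting metric and Lagrangian. In Section III we define β for three bodies, compare with known limits and treat massive Brans-Dicke theory. Section IV concerns clocks in Earth orbit. The integrals and the self-field terms are worked out in the appendices. We set c = ħ = 1.

## II. SCALAR-TENSOR THEORIES IN THE EINSTEIN FRAME

### A. The action

We consider

$$
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,\Big[R-2\mathcal G_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b-V(\phi)\Big]+S_{\rm m}\big[F(\phi)^{-1}g_{\mu\nu}\big], \tag{1}
$$

where $g_{\mu\nu}$ is the Einstein frame metric and $\mathcal G_{ab}$ is positive definite. We assume $V\ge0$, with $V=0$ at the background value $\phi=0$, and choose units in which $F(0)=1$.

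In normal coordinates on field space, $\mathcal G_{ab}=\delta_{ab}+O(\phi^2)$. After a rotation,

$$
V=2m_a^2\phi_a^2+\tfrac23\lambda_{abc}\phi_a\phi_b\phi_c+\dots,\qquad
-\tfrac12\ln F=\alpha_a\phi_a+\tfrac12\kappa_{ab}\phi_a\phi_b+\dots \tag{2}
$$

A field index that is not free is summed, however often it occurs in a term. Some masses may vanish. Since $V\geq 0$, we have $\lambda_{abc}=0$ whenever $m_a=m_b=m_c=0$. For one field, the notation of [5] is recovered with

$$
m^2=\tfrac12V_2,\quad \lambda=\tfrac32V_3,\quad \alpha=-\tfrac12F_1,\quad \kappa=\tfrac12F_1^2-F_2,\quad \alpha^2=\frac{1}{2\omega_0+3}.
$$

Bodies that are small compared with their separations and with the scalar ranges are described in the usual way [2,18] by $S_{\rm m}=-\sum_A\int M_A(\phi)\,d\tau_A$, with

$$
\ln M_A(\phi)=\ln M_A+\alpha^A_a\phi_a+\tfrac12\kappa^A_{ab}\phi_a\phi_b+\dots \tag{3}
$$

A test body has $\alpha^A=\alpha$ and $\kappa^A=\kappa$. In general these coefficients depend on the structure of the body, like the parameter ξ of [5]. Fluid bodies of arbitrary size are treated in Sec. II E.

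### B. The post-Newtonian field equations

We count $GM/r\sim v^2\sim\epsilon$ and leave the products $m_ar$ arbitrary. As in [4,5], the cubic term of the potential is counted as a post-Newtonian correction. In harmonic gauge the metric can be written as [19]

$$
g_{00}=-e^{-2U}+O(\epsilon^3),\qquad g_{0i}=-4U_i+O(\epsilon^{5/2}),\qquad g_{ij}=e^{2U}\delta_{ij}+O(\epsilon^2). \tag{4}
$$

The gauge-fixed Einstein-Hilbert action is then quadratic in $U$ and $U_i$ at 1PN order. Moreover $\sqrt{-g}=e^{2U}$ and $\sqrt{-g}\,g^{ij}=\delta^{ij}$ up to $O(\epsilon^2)$, so $U$ couples to the scalars only through the potential. The field Lagrangian is

$$
L_{\rm f}=\int\frac{d^3x}{8\pi G}\Big[\dot U^2-(\nabla U)^2+4(\partial_jU_i)^2+\dot\phi_a^2-(\nabla\phi_a)^2-(1+2U)\,m_a^2\phi_a^2-\tfrac13\lambda_{abc}\phi_a\phi_b\phi_c\Big]. \tag{5}
$$

Expanding $-M_A(\phi)\,d\tau_A/dt$ with $\psi_A:=\alpha^A_a\phi_a$ gives

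$$
\frac{L_A}{M_A}=-1+\frac{v_A^2}{2}+\frac{v_A^4}{8}+\Big(1+\frac32v_A^2\Big)U-4U_iv_A^i-\Big(1-\frac{v_A^2}{2}\Big)\psi_A-\frac12(U-\psi_A)^2-\frac12\kappa^A_{ab}\phi_a\phi_b . \tag{6}
$$

With $W_A:=(U-\psi_A)(\mathbf x_A)$ and $\delta_A:=\delta^3(\mathbf x-\mathbf x_A)$, variation yields

$$
\nabla^2U_i=-4\pi G\sum_AM_Av_A^i\delta_A, \tag{7a}
$$

$$
(\nabla^2-\partial_t^2)U=m_a^2\phi_a^2-4\pi G\sum_A\tilde M_A\delta_A, \tag{7b}
$$

$$
(\nabla^2-\partial_t^2-m_a^2)\phi_a=2m_a^2U\phi_a+\tfrac12\lambda_{abc}\phi_b\phi_c+4\pi G\sum_A\tilde Q^A_a\delta_A, \tag{7c}
$$

where

$$
\tilde M_A=M_A\big(1+\tfrac32v_A^2-W_A\big),\qquad
\tilde Q^A_a=M_A\Big[\alpha^A_a\big(1-\tfrac12v_A^2-W_A\big)+\kappa^A_{ab}\phi_b(\mathbf x_A)\Big].
$$

Let $Y_a(r):=e^{-m_ar}/r$, $r_B:=|\mathbf x-\mathbf x_B|$ and $r_{AB}:=|\mathbf x_A-\mathbf x_B|$. At leading order,

$$
U=\sum_B\frac{GM_B}{r_B},\qquad \phi_a=-\sum_BGM_B\alpha^B_aY_a(r_B). \tag{8}
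$$

Consequently $W_A=\sum_{B\ne A}GM_Bw_{AB}$, with the pair potential $w_{AB}:=1/r_{AB}+\alpha^A_a\alpha^B_aY_a(r_{AB})$.

### C. The three-center integral

The nonlinear sources in (7) are products of two potentials from (8). Inverting the operators on the left therefore leads to

$$
\mathcal S:=\frac1{4\pi}\int d^3y\;\prod_{i=1}^3\frac{e^{-m_i|\mathbf y-\mathbf x_i|}}{|\mathbf y-\mathbf x_i|}. \tag{9}
$$

We write $\mathcal S_{abc}(\mathbf x_1,\mathbf x_2,\mathbf x_3)$ when the masses are $m_a,m_b,m_c$.

Let the three points form a triangle with angle $\theta_i$ at $\mathbf x_i$ and opposite side $d_i$. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$. We use Heron's polynomial

$$
H(d)=2(d_1^2d_2^2+d_2^2d_3^2+d_3^2d_1^2)-d_1^4-d_2^4-d_3^4,
$$

which is 16 times the squared area, and define

$$
\begin{aligned}
\mathcal A&=\tfrac12\sum_i(m_j^2+m_k^2-m_i^2)\,d_i^2, &\mathcal B^2&=\tfrac14H(d)H(m),\\
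\ell_i&=m_jd_k+m_kd_j, & q_i&=d_jd_k\big(m_j^2+m_k^2-m_i^2+2m_jm_k\cos\theta_i\big).
\end{aligned} \tag{10}
$$

Note that $\mathcal B^2<0$ if the masses violate the triangle inequality. If $\mathcal B^2>0$ we take $\mathcal B>0$ and set $\ell_0=\sqrt{\mathcal A+\mathcal B}$. Finally, let

$$
I(y):=\int_y^\infty\frac{e^{-\ell}\,d\ell}{\sqrt{(\ell^2-\mathcal A)^2-\mathcal B^2}}. \tag{11}
$$

At most one $q_i$ is negative. In Appendix A we prove that

$$
\boxed{\;\mathcal S=\begin{cases}2I(\ell_0)-I(\ell_1)-I(\ell_2)-I(\ell_3)&\text{if all }q_i\ge0,\\[2pt] I(\ell_k)-I(\ell_i)-I(\ell_j)&\text{if }q_k<0.\end{cases}\;} \tag{12}
$$

This holds for every nondegenerate triangle and all masses $m_i\ge0$, except for the mass triples $(0,m,m)$, which are treated below. Collinear configurations follow by continuity.

The limits of integration have a geometric meaning. The weighted distance $\sum_im_i|\mathbf y-\mathbf x_i|$ equals $\ell_i$ at the vertex $\mathbf x_i$. Minimizing it over $\mathbf y$ is the classical Fermat-Torricelli problem. The minimum is $\ell_0$ in the first case of (12) and $\ell_k$ in the second. For a large triangle of fixed shape, expanding (11) about the lower limit gives

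$$
\mathcal S\simeq\sqrt{\frac{\pi}{\mathcal B\ell_0}}\;e^{-\ell_0}\quad(\text{all }q_i>0),\qquad\quad \mathcal S\simeq\frac{e^{-\ell_k}}{|q_k|}\quad(q_k<0). \tag{13}
$$

The triple $(0,m,m)$ with $m>0$ is the one that describes the coupling of $U$ to the mass term. Let $d$ be the distance between the two massive centers, and let $s$ be the sum of their distances from the massless center. Appendix B gives $\mathcal S=f(s,d)$, with

$$
\begin{aligned}
f(s,d)&=\frac1m\int_s^\infty\frac{e^{-md}-e^{-m\tau}}{\tau^2-d^2}\,d\tau\\
&=\frac{e^{-md}\big[\ln m(s+d)+\gamma_{\rm E}-{\rm Ein}\big(m(s-d)\big)\big]+e^{md}E_1\big(m(s+d)\big)}{2md}.
\end{aligned} \tag{14}
$$

Here $\gamma_{\rm E}$ is Euler's constant, $E_1(z)=-{\rm Ei}(-z)$ and ${\rm Ein}(z)=\int_0^z(1-e^{-t})\,dt/t$. We write $f_a$ when $m=m_a$. For small $m$, $f\simeq1-\gamma_{\rm E}-\ln m(s+d)$, which is Fock's logarithm.

We also need the case of two coincident centers. If their masses add up to $\mu$ and the remaining center, of mass $m$, is at distance $r$, then

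$$
\mathcal S=\frac{e^{-mr}\big[{\rm Ein}\big((\mu+m)r\big)-{\rm Ein}\big((\mu-m)r\big)\big]+2\sinh(mr)\,E_1\big((\mu+m)r\big)}{2mr}. \tag{15}
$$

Here and below, massless cases are understood as limits.

### D. Metric and Lagrangian of N bodies

Self-fields only redefine $M_A$ and $\alpha^A$ (Appendix C). We let $M_A$ denote the inertial mass. Two rules then apply. First, $w_{AA}$ and $Y_a(r_{AA})$ are set to zero. Second, $f_a(2r,0)$ is replaced by

$$
\hat f_a(r):=f_a(2r,0)-\frac1{2m_ar}=E_1(2m_ar)-\frac{e^{-2m_ar}}{2m_ar}. \tag{16}
$$

To solve (7), we insert (8) in the nonlinear terms. The time derivatives are handled with the identity $(\nabla^2-m^2)\,e^{-mr}/(2m)=-e^{-mr}/r$. We find $U_i=\sum_BGM_Bv_B^i/r_B$ and

$$
U=G\sum_B\Big[\frac{\tilde M_B}{r_B}+\frac{M_B}{2}\partial_t^2r_B\Big]-G^2\sum_{B,C}M_BM_C\,m_a^2\alpha^B_a\alpha^C_a\,f_a(r_B+r_C,\,r_{BC}), \tag{17a}
$$

$$
\begin{aligned}
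\phi_a={}&-G\sum_B\Big[\tilde Q^B_aY_a(r_B)-M_B\alpha^B_a\,\partial_t^2\frac{e^{-m_ar_B}}{2m_a}\Big]\\
&+G^2\sum_{B,C}M_BM_C\Big[2m_a^2\alpha^C_af_a(r_B+r_{BC},\,r_C)-\tfrac12\lambda_{abc}\alpha^B_b\alpha^C_c\,\mathcal S_{abc}(\mathbf x,\mathbf x_B,\mathbf x_C)\Big].
\end{aligned} \tag{17b}
$$

Clocks and test bodies respond to the Jordan frame metric $g^{\rm J}=F^{-1}g$, which is

$$
\begin{gathered}
g^{\rm J}_{00}=-e^{-2\Phi},\qquad g^{\rm J}_{0i}=-4U_i,\qquad g^{\rm J}_{ij}=(1+2U+2\alpha_a\phi_a)\,\delta_{ij},\\
\Phi:=U-\alpha_a\phi_a-\tfrac12\kappa_{ab}\phi_a\phi_b .
\end{gathered} \tag{18}
$$

The motion of the bodies follows from the Fokker Lagrangian, obtained by eliminating the fields from $L_{\rm f}+\sum_AL_A$. The Newtonian part of this sum is stationary at (8). It is therefore enough to insert (8) and $U_i$.

Since $\int Y_a(r_A)Y_a(r_B)\,d^3x=2\pi e^{-m_ar_{AB}}/m_a$, the term $\dot\phi_a^2$ contributes for each pair

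$$
GM_AM_B\,\alpha^A_a\alpha^B_a\,(\mathbf v_A\!\cdot\!\nabla_A)(\mathbf v_B\!\cdot\!\nabla_B)\frac{e^{-m_ar_{AB}}}{2m_a}.
$$

The terms $Um_a^2\phi_a^2$ and $\lambda_{abc}\phi_a\phi_b\phi_c$ give $f_a$ and $\mathcal S_{abc}$. Dropping constants, we obtain

$$
L=\sum_AM_A\Big(\frac{v_A^2}{2}+\frac{v_A^4}{8}\Big)+\frac G2\sum_{A\ne B}M_AM_BP_{AB}-\frac{G^2}{6}{\sum_{A,B,C}}'M_AM_BM_C\,T_{ABC}. \tag{19}
$$

The prime excludes only $A=B=C$. With $r=r_{AB}$ and $\mathbf n=(\mathbf x_A-\mathbf x_B)/r$, the pair term is

$$
\begin{aligned}
P_{AB}={}&\frac1r\Big[1+\tfrac32(v_A^2+v_B^2)-\tfrac72\mathbf v_A\!\cdot\!\mathbf v_B-\tfrac12(\mathbf n\!\cdot\!\mathbf v_A)(\mathbf n\!\cdot\!\mathbf v_B)\Big]\\
&+\alpha^A_a\alpha^B_aY_a(r)\Big[1-\tfrac12(v_A^2+v_B^2)+\tfrac12\mathbf v_A\!\cdot\!\mathbf v_B-\tfrac12(1+m_ar)(\mathbf n\!\cdot\!\mathbf v_A)(\mathbf n\!\cdot\!\mathbf v_B)\Big].
\end{aligned} \tag{20}
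$$

The triple term is

$$
\begin{aligned}
T_{ABC}=\sum_{\rm cyc}\Big[&w_{AB}w_{AC}+\kappa^A_{ab}\alpha^B_a\alpha^C_bY_a(r_{AB})Y_b(r_{AC})+2m_a^2\alpha^B_a\alpha^C_a\,f_a(r_{AB}+r_{AC},\,r_{BC})\Big]\\
&-\lambda_{abc}\alpha^A_a\alpha^B_b\alpha^C_c\,\mathcal S_{abc}(\mathbf x_A,\mathbf x_B,\mathbf x_C),
\end{aligned} \tag{21}
$$

where the sum runs over the cyclic permutations of $A,B,C$.

Together with (12), (14) and (15), Eqs. (17)–(21) give the complete 1PN metric and dynamics. For two bodies only two-center integrals occur, which is the case studied in [9,10].

### E. Extended sources

For a weakly gravitating perfect fluid, the action is $-\int\rho^*[1+\Pi(\rho)]\,(d\tau_{\rm J}/dt)\,d^3x\,dt$. Here $\rho^*$ is the conserved coordinate density, $\Pi$ is the specific internal energy, and $p=\rho^2d\Pi/d\rho$. With $\psi=\alpha_a\phi_a$,

$$
\rho=\rho^*\big(1-\tfrac12v^2-3U-3\psi\big),\qquad d\tau_{\rm J}/dt=1-\tfrac12v^2-U+\psi
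$$

to first order. The term without $\Pi$ is a continuum of test bodies. Hence (19) holds with $\sum_AM_A\to\int\rho^*d^3x$, $\alpha^A=\alpha$ and $\kappa^A=\kappa$, once we add

$$
\int d^3x\,\Big[-\rho^*\Pi(\rho^*)+\tfrac12(\rho^*\Pi+p)v^2+(\rho^*\Pi+3p)U-(\rho^*\Pi-3p)\psi\Big]. \tag{22}
$$

In (17), the densities of $\tilde M$ and $\tilde Q_a$ acquire the terms $\rho^*\Pi+3p$ and $\alpha_a(\rho^*\Pi-3p)$, respectively. All kernels are locally integrable, so the self-field rules are not needed. In this form the result applies to bodies of any size, shape and density profile.

## III. THE PPN PARAMETERS AND EXAMPLES

We now take universal couplings and write $w(r)=1/r+\alpha_a^2Y_a(r)$. In the PPN Lagrangian, the triple term is $2\beta-1$ times the sum of products of pair potentials [1]. We therefore define β by

$$
T_{ABC}=(2\beta-1)\sum_{\rm cyc}w_{AB}w_{AC}.
$$

For three distinct bodies at mutual distances $d_1,d_2,d_3$, this gives

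$$
\beta-1=\frac{\sum_{\rm cyc}\big[\kappa_{ab}\alpha_a\alpha_bY_a(d_j)Y_b(d_k)+2m_a^2\alpha_a^2f_a(d_j+d_k,d_i)\big]-\lambda_{abc}\alpha_a\alpha_b\alpha_c\,\mathcal S_{abc}}{2\sum_{\rm cyc}w(d_j)w(d_k)}. \tag{23}
$$

### A. Massless theories

Without a potential, the terms with $f_a$ and $\mathcal S_{abc}$ are absent, and (19) becomes the Lagrangian of [2]. Equation (23) reduces to the constant $\beta-1=\kappa_{ab}\alpha_a\alpha_b/[2(1+\alpha_c\alpha_c)^2]$.

### B. A single source

For one field and one source at rest, (18) gives $\gamma=(1-\alpha^2e^{-z})/(1+\alpha^2e^{-z})$ with $z=mr$. The parameter β is read off from $T_{ABB}$, where $A$ is a test body. Using (14)–(16),

$$
\begin{aligned}
\beta(r)-1=\frac{\alpha^2}{(1+\alpha^2e^{-z})^2}\Big\{&\frac\kappa2e^{-2z}+z\Big[e^{-z}(\ln2z+\gamma_{\rm E})-\tfrac12e^{-2z}+(e^z+z)E_1(2z)\Big]\\
&-\frac{\lambda\alpha z}{4m^2}\Big[e^{-z}\big(\ln3-E_1(z)\big)+e^zE_1(3z)\Big]\Big\}.
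\end{aligned} \tag{24}
$$

This agrees with [4,5] except for the constants $\ln2+\gamma_{\rm E}$ and $\ln3$. They multiply the homogeneous solution $e^{-mr}/r$ and so reflect only the definition of the scalar charge. The exterior field of [5] corresponds to

$$
\alpha^B=\alpha+GM\Big[\alpha m(\ln2+\gamma_{\rm E})-\frac{\lambda\alpha^2\ln3}{4m}\Big].
$$

### C. Massive Brans-Dicke theory

We first bound (23) for any single massive field. For $x,z\ge0$ we have $(1-e^{-x})(x+z)\le(1+z)x$. Setting $x=m(\tau-d)$ and $z=md$ in the integral (14) gives

$$
m^2f(s,d)\le m(1+z)e^{-z}\int_s^\infty\frac{d\tau}{\tau(\tau+d)}\le\frac{z(1+z)e^{-z}}{sd}<\frac{0.84}{sd}.
$$

The last step uses the maximum of $z(1+z)e^{-z}$, attained at $z=(1+\sqrt5)/2$.

Let $f_{(i)}=f(d_j+d_k,d_i)$ and $D=\sum_{\rm cyc}1/(d_jd_k)$. We have $1/(d_j+d_k)\le\frac14(1/d_j+1/d_k)$. Comparing integrands in (9) also gives $\mathcal S<f_{(i)}$ for each $i$. Hence

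$$
0<3m^2\mathcal S<m^2\sum_if_{(i)}<0.42\,D. \tag{25}
$$

The denominator of (23) is at least $2D$, so for every triangle

$$
|\beta-1|<\alpha^2\Big(\frac{|\kappa|}{2}+0.42+0.07\,\frac{|\lambda\alpha|}{m^2}\Big). \tag{26}
$$

Now take constant ω and a quadratic potential in the Jordan frame. Then $F=e^{-2\alpha\phi}$ and $V\propto(1-e^{2\alpha\phi})^2$, so $\kappa=0$ and $\lambda=6\alpha m^2$. Equation (23) becomes

$$
\beta-1=\alpha^2m^2\,\frac{f_{(1)}+f_{(2)}+f_{(3)}-3\alpha^2\mathcal S}{\sum_{\rm cyc}w(d_j)w(d_k)}. \tag{27}
$$

For $\alpha^2\le1$, that is $\omega_0\ge-1$, Eq. (25) yields

$$
0<\beta-1<\frac{0.42}{2\omega_0+3} \tag{28}
$$

for all triangles and all $m>0$. This includes the theory $R+R^2/(6m^2)$, which has $\omega_0=0$. Massless Brans-Dicke theory has $\beta=1$, so the deviation is due entirely to the potential.

As an example, for an equilateral triangle with $z=md$, Eq. (12) reads

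$$
\mathcal S=\frac1{\sqrt3\,z}\Big(3\int_0^{\ln\sqrt3}-\int_0^\infty\Big)\frac{e^{-\sqrt3\,z\cosh v}}{\cosh v}\,dv .
$$

It decays with the exponent $\sqrt3\,z$, more slowly than a product of two Yukawa potentials.

### D. A distant third body

The equivalence principle provides a check on the terms containing $f$. Let a bound pair $B,C$ have separation $d$, kinetic energy $K$ and potential energy $\mathcal V=-GM_BM_Cw(d)$. Place a body $A$ at rest at a distance $R$ much larger than $d$ and all scalar ranges.

By (14), $f_a(2R,d)\simeq e^{-m_ad}/(2m_aR)$. The coefficient of $GM_A/R$ in (19) is then

$$
M_B+M_C+3K+2\mathcal V-GM_BM_C\,m_a\alpha_a^2e^{-m_ad}.
$$

The last term equals $-(d\,\mathcal V'+\mathcal V)$, and the virial theorem gives $2\langle K\rangle=\langle d\,\mathcal V'\rangle$. The orbital average is therefore $M_B+M_C+K+\mathcal V$, the total energy of the pair, as it must be. This check would fail if the three-body terms were only products of pair potentials.

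## IV. CLOCKS IN EARTH'S EXTERIOR FIELD

By (18), a clock with velocity $\mathbf v$ runs at the rate

$$
\frac{d\tau_{\rm J}}{dt}=1-\Phi-\frac{v^2}{2}+\frac{\Phi^2}{2}-\frac{v^4}{8}-\frac{v^2}{2}(3U+\alpha_a\phi_a)+4U_iv^i. \tag{29}
$$

Its orbit follows from (19). Equations (17), (19) and (29) thus extend the model of [5] to massive fields and to the presence of the Sun and the Moon.

Consider one scalar field, a satellite at distance $d$ from the Earth, and the Sun at distance $R$. Apart from terms with velocities and accelerations, the part of (29) bilinear in the two masses is $G^2M_\oplus M_\odot T$, with $T$ evaluated on the triangle formed by the three bodies.

As $d\to0$ at fixed $R$, the functions $f$ and $\mathcal S$ stay finite, while the other terms in (23) grow like $1/d$. Therefore

$$
\beta-1\to\frac{\kappa\alpha^2e^{-mR}}{2(1+\alpha^2)(1+\alpha^2e^{-mR})}. \tag{30}
$$

This is neither the one-body β of the Earth at distance $d$ nor that of the Sun at distance $R$. The κ term of the former has no exponential suppression, and that of the latter falls off as $e^{-2mR}$. The function β(r) therefore cannot be substituted into PPN formulas for effects that involve three bodies.

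For massive Brans-Dicke theory with $\omega_0\ge-1$, Eqs. (25) and (27) bound the part of the cross term that is proportional to $\beta-1$:

$$
0<G^2M_\oplus M_\odot\Big(T-\sum_{\rm cyc}w\,w\Big)<0.84\,\alpha^2G^2M_\oplus M_\odot D\simeq1.7\,\alpha^2\,\frac{GM_\oplus}{d}\,\frac{GM_\odot}{R}. \tag{31}
$$

The bound holds for each mass element, so it extends to a spherical Earth of finite size. At the perigee $d\simeq7100$ km used in [5], the right-hand side is about $10^{-17}\alpha^2$. For every scalar range, this direct contribution to the rate lies below a clock uncertainty of $10^{-16}$. The estimate does not cover orbital perturbations that accumulate with time, which require integrating the equations of motion.

## V. CONCLUSION

We have obtained the 1PN metric and Lagrangian of N moving bodies, and of extended fluids, for scalar-tensor theories with a general potential and any number of fields. The step that makes them explicit is Eq. (12), which reduces the three-center Yukawa integral to a single quadrature for arbitrary masses. The static one-body parameters of [4,5] and the massless N-body theory of [2] are special cases.

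In the presence of a potential, β depends on all three sides of the triangle formed by the bodies. We have given this dependence and bounded it uniformly for a single field. In massive Brans-Dicke theory with $\omega_0\ge-1$ we have also fixed the sign of $\beta-1$.

The calculation concerns the conservative dynamics and assumes that the self-interaction is perturbative outside the bodies. Screening enters only through the coefficients $\alpha^A$ and $\kappa^A$. We have not fitted data or revised the sensitivity forecast of [5]. The equations given here provide the model that such an analysis needs when the scalar range is comparable to the distances between the bodies.

## APPENDIX A: EVALUATION OF THE THREE-CENTER INTEGRAL

We construct a function that satisfies the same differential equation as $\mathcal S$ and then prove uniqueness. The use of a complex azimuth follows Sommerfeld's construction of branched potentials [20].

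### 1. Masses that form a triangle

Assume first that the masses obey the strict triangle inequalities. Let $\chi_i$ be the angle opposite $m_i$ in the triangle with sides $m_1,m_2,m_3$, and put $N_i=2m_jm_kd_jd_k$. The cosine rule and the area formula give, for each $i$,

$$
\mathcal A=m_j^2d_k^2+m_k^2d_j^2-N_i\cos\theta_i\cos\chi_i,\qquad \mathcal B=N_i\sin\theta_i\sin\chi_i. \tag{A1}
$$

Define $u_i=\ln[\cot(\theta_i/2)\cot(\chi_i/2)]$. Then

$$
\begin{aligned}
\mathcal B\cosh u_i&=N_i(1+\cos\theta_i\cos\chi_i)=\ell_i^2-\mathcal A,\\
\mathcal B\sinh u_i&=N_i(\cos\theta_i+\cos\chi_i)=q_i.
\end{aligned} \tag{A2}
$$

Thus $q_i$ has the sign of $\pi-\theta_i-\chi_i$. The six angles add up to $2\pi$, so at most one $q_i$ is nonpositive.

Set $\ell(u)=\sqrt{\mathcal A+\mathcal B\cosh u}$ and $g(u)=e^{-\ell(u)}/\ell(u)$. We will show that $\mathcal S$ equals

$$
\mathcal K:=\frac12\sum_{i=1}^3\int_0^{u_i}g\,du-\frac12\int_0^\infty g\,du. \tag{A3}
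$$

Fix $\mathbf x_1\neq\mathbf x_2$ and regard both quantities as functions of $\mathbf x=\mathbf x_3$. Write $r_1=d_2$ and $r_2=d_1$ for the distances of $\mathbf x$ from $\mathbf x_1$ and $\mathbf x_2$, and $d=d_3$. From (9),

$$
(\nabla^2-m_3^2)\,\mathcal S=-\frac{e^{-\ell_3}}{r_1r_2}. \tag{A4}
$$

Use cylindrical coordinates $(\zeta,\varrho)$ with origin at $\mathbf x_1$ and axis pointing to $\mathbf x_2$. Equation (A1) with $i=1$ gives

$$
\ell(u)^2=m_3^2\big[(\zeta-\zeta_0)^2+\varrho^2+h^2+2h\varrho\cosh u\big],\qquad \zeta_0+ih=\frac{m_2}{m_3}\,d\,e^{i\chi_1},
$$

where $h>0$. For $u=i\varphi$, the quantity $\ell/m_3$ is the distance from the point with azimuth $\varphi$ to the fixed point $(\zeta_0,h)$ with azimuth $\pi$. Hence $g$ is a multiple of a Yukawa potential. Continuing its Helmholtz equation to real $u$, we get

$$
(\nabla^2-m_3^2)\,g=\varrho^{-2}\,\partial_u^2g. \tag{A5}
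$$

Since $\partial_ug$ vanishes at $u=0$ and at infinity, the last integral in (A3) solves the homogeneous equation for $\varrho>0$.

For the other integrals we need $|\nabla u_i|=1/\varrho$, which is verified below. Let $g_i=g(u_i)$, which equals $e^{-\ell_i}/\ell_i$ by (A2). Differentiating under the integral and using (A5),

$$
\begin{aligned}
(\nabla^2-m_3^2)\int_0^{u_i}g\,du
&=\Big[\big(\varrho^{-2}+|\nabla u_i|^2\big)\partial_ug+2\nabla u_i\!\cdot\!\nabla g+g\,\nabla^2u_i\Big]_{u=u_i}\\
&=2\nabla u_i\!\cdot\!\nabla g_i+g_i\nabla^2u_i .
\end{aligned} \tag{A6}
$$

For $i=1$, $\theta_1$ is the polar angle about $\mathbf x_1$. The function $\ln\cot(\theta_1/2)$ is harmonic, and its gradient has length $1/(r_1\sin\theta_1)=1/\varrho$. Also, $\ell_1=m_2d+m_3r_1$ depends only on $r_1$, so $\nabla u_1\cdot\nabla g_1=0$. Thus (A6) vanishes. The same argument applies to $i=2$.

For $i=3$ we use $s=r_1+r_2$ and $t=r_1-r_2$. On axisymmetric functions,

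$$
\begin{aligned}
r_1r_2\,\nabla^2&=\partial_s(s^2-d^2)\partial_s+\partial_t(d^2-t^2)\partial_t,\\
r_1r_2\,\nabla X\!\cdot\!\nabla Z&=(s^2-d^2)X_sZ_s+(d^2-t^2)X_tZ_t .
\end{aligned} \tag{A7}
$$

We have $u_3=\frac12\ln[(s^2-d^2)/(d^2-t^2)]+\text{const}$, so

$$
(s^2-d^2)\,\partial_su_3=s,\qquad (d^2-t^2)\,\partial_tu_3=t.
$$

Moreover, $(s^2-d^2)(d^2-t^2)=4d^2\varrho^2$, and $\ell_3=m_1r_1+m_2r_2$ is linear and homogeneous in $s,t$. It follows that

$$
|\nabla u_3|^2=\frac1{\varrho^2},\qquad \nabla^2u_3=\frac2{r_1r_2},\qquad \nabla u_3\!\cdot\!\nabla\ell_3=\frac{\ell_3}{r_1r_2}.
$$

Then (A6) equals

$$
\frac{2}{r_1r_2}\,\frac{d(\ell_3g_3)}{d\ell_3}=-\frac{2e^{-\ell_3}}{r_1r_2}.
$$

Hence $\mathcal K$ satisfies (A4) away from the axis.

### 2. Uniqueness

The separate terms in (A3) diverge on the axis, where $\mathcal B\to0$. We show that their sum does not.

As a function of $\ell^2$, both $e^{-\ell}/\ell$ and its derivative are bounded for $\ell^2\ge m_3^2h^2$. Since $\mathcal A\ge m_3^2h^2$, the value $g_0=e^{-\sqrt{\mathcal A}}/\sqrt{\mathcal A}$ is bounded and $|g-g_0|\le C\mathcal B\cosh u$. Here $C$ denotes constants independent of $\mathbf x$. By (A2),

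$$
\Big|\int_0^{u_i}g\,du-g_0u_i\Big|\le C|q_i|.
$$

For $\mathcal B<1$, split the last integral of (A3) at $u_*=\ln(1/\mathcal B)$. The lower part differs from $g_0u_*$ by at most $C\mathcal B\sinh u_*\le C/2$. The upper part is bounded, because $\ell^2\ge e^{u-u_*}/2$ there. For $\mathcal B\ge1$ the whole integral is bounded.

In any triangle, the product of the cotangents of the half angles is the squared semiperimeter divided by the area. Applied to both triangles, this gives

$$
\sum_iu_i=\ln\frac{(d_1+d_2+d_3)^2(m_1+m_2+m_3)^2}{2\mathcal B}.
$$

The terms in $\ln\mathcal B$ therefore cancel as $\mathcal B\to0$. Since $d_1+d_2+d_3\ge2d$, we obtain $|\mathcal K|\le C(1+|\mathbf x|^2)$ everywhere off the axis.

The function $\mathcal S$ is bounded. Thus $\mathcal K-\mathcal S$ is a locally bounded solution of $(\nabla^2-m_3^2)X=0$ outside a line. A line has zero capacity in three dimensions, so the solution extends across it. It grows at most polynomially, and its Fourier transform is annihilated by $k^2+m_3^2>0$. Hence $\mathcal K=\mathcal S$.

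Finally, let $Q(\ell)=(\ell^2-\mathcal A)^2-\mathcal B^2$. For $u>0$ we have $du/(2\ell)=d\ell/\sqrt Q$, so (A3) becomes

$$
\mathcal S=\sum_i{\rm sgn}(q_i)\big[I(\ell_0)-I(\ell_i)\big]-I(\ell_0).
$$

This is (12). If some $q_i=0$, then $\ell_i=\ell_0$ and the two forms in (12) coincide.

### 3. General masses

It remains to treat $m_3\ge m_1+m_2$, up to relabeling. Fix the triangle and $m_1,m_2>0$, and set

$$
m_*^2=m_1^2+m_2^2+2m_1m_2\cos\theta_3 .
$$

Then $|m_1-m_2|<m_*<m_1+m_2$, and $q_3<0$ exactly when $m_3>m_*$. We have already shown that

$$
\mathcal S=I(\ell_3)-I(\ell_1)-I(\ell_2) \tag{A8}
$$

for $m_*<m_3<m_1+m_2$.

For every $m_3>m_*$, the polynomial $Q$ is positive on each interval $[\ell_i,\infty)$. For $m_3>m_1+m_2$ this holds because $\mathcal B^2<0$. For $m_3\le m_1+m_2$ it follows from (A2), which gives $\ell_i^2>\mathcal A$ and $Q(\ell_i)=q_i^2>0$.

Now $Q(\ell_i+\tau)$ is a monic quartic in $\tau$ with coefficients polynomial in $m_3$. Therefore

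$$
I(\ell_i)=\int_0^\infty \frac{e^{-\ell_i-\tau}\,d\tau}{\sqrt{Q(\ell_i+\tau)}}
$$

is analytic in $m_3$ on $(m_*,\infty)$. So is $\mathcal S$, by (9). Hence (A8) holds on this whole interval. For $m_3\ge m_1+m_2$, Eq. (10) also shows directly that $q_1,q_2>0$.

If $m_1=0$ and $0\le m_2<m_3$, then $\mathcal B^2<0$, and (A8) follows by dominated convergence. This completes the proof of (12).

## APPENDIX B: SPECIAL CASES OF THE INTEGRAL

For $m_3=0$ and $m_1=m_2=m$, the source in (A4) is $-e^{-ms}/(r_1r_2)$. By (A7), a function of $s$ alone solves the equation if

$$
\partial_s\big[(s^2-d^2)\,\partial_sf\big]=-e^{-ms}.
$$

Regularity at $s=d$ fixes $(s^2-d^2)\,\partial_sf=-(e^{-md}-e^{-ms})/m$, and decay at infinity gives the first line of (14). This is the unique bounded decaying solution, so it equals $\mathcal S$. Partial fractions and the identity ${\rm Ein}(z)=E_1(z)+\ln z+\gamma_{\rm E}$ give the second line.

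For two coincident centers, the angular integration in (9) leaves

$$
\mathcal S=\frac1{2mr}\int_0^\infty\frac{dy}{y}\,e^{-\mu y}\big(e^{-m|r-y|}-e^{-m(r+y)}\big).
$$

Splitting the integral at $y=r$ gives (15).

This provides an independent check of (12). Take equal masses and let the base of an isosceles triangle shrink, with $z=mr$ fixed. Then $\mathcal B\to0$, $\mathcal A\to z^2$, $\ell_3\to2z$ and $u_1=u_2\to\ln\sqrt3$. Equation (A3) tends to

$$
\frac{e^{-z}\ln3}{2z}-\int_{2z}^\infty\frac{e^{-\ell}\,d\ell}{\ell^2-z^2}=\frac{e^{-z}[\ln3-E_1(z)]+e^zE_1(3z)}{2z},
$$

which is (15) with $\mu=2m$.

## APPENDIX C: SELF-FIELD TERMS

In dimensional regularization, $1/r$ vanishes at $r=0$ and $Y_a(0)=-m_a$. Define

$$
\delta M_A=\tfrac12GM_A^2\,m_a(\alpha^A_a)^2 .
$$

The self-terms that are linear in $G$ are

$$
\tfrac12GM_A^2(\alpha^A_a)^2\Big[-m_a(1-v_A^2)-\tfrac12m_av_A^2\Big]=-\delta M_A\big(1-\tfrac12v_A^2\big),
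$$

where the last term in the bracket comes from $\dot\phi_a^2$. The inertial mass is therefore $M_A+\delta M_A$.

Next consider the quadratic terms in (6), with one factor equal to the self-field and the other external. They give $2\,\delta M_AU^{\rm ext}$, together with terms linear in $\phi_a^{\rm ext}$. The latter are absorbed in $\alpha^A_a$.

One half of $2\,\delta M_AU^{\rm ext}$ replaces $M_A$ by the inertial mass in the coupling to $U$. The other half combines with the term

$$
-G^2M_A^2M_B\,m_a^2(\alpha^A_a)^2f_a(2r_{AB},0)
$$

and cancels its $1/r_{AB}$ tail, leaving $\hat f_a$ of (16). The same cancellation occurs in the solution of (7b). Terms of order $G^2$ that involve only one body are constants and are dropped.
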